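\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\title{Irreducible monodromy matrices of the 6-vertex model at roots of unity
and the exact condition for the existence of $R$-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip{\it Proof.}\ }
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb C}
\newcommand{\sR}{\mathsf R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\maketitle

\begin{abstract}
Two cyclic $L$-operators in general position can be interchanged by an
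invertible $R$-operator if and only if their vacuum curves commute
(Korepanov, Tarasov). We remove the assumption of general position. For a root
of unity of any order, we classify the irreducible finite-dimensional monodromy
matrices of the 6-vertex model, find their dimensions, and decide when a product
of them is irreducible. We then obtain a necessary and sufficient condition for
the existence of $R$ that holds for every pair of irreducible $L$-operators.
Commutativity of the vacuum curves alone is not sufficient.
\end{abstract}

This paper concerns the equation $RL_1L_2=L_2L_1R$ for $L$-operators of the
6-vertex model at an $N$-th root of unity. Korepanov found the condition for its
solvability in general position, first for $N=3$~[1] and then for all $N$~[2].
Bazhanov and Stroganov~[3] expressed $R$ through the chiral Potts weights.
Tarasov~[4,\,5] classified the generic monodromy matrices of any degree and
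extended the condition to them. Here no genericity is assumed. In \S1 we collect
definitions and known facts. The results are stated in \S2 and proved in
\S\S3--5. In \S6 we compare them with earlier work and say what remains open.

\section*{\S1. Monodromy matrices and their averages}

Let $\om$ be a primitive $N$-th root of unity, $N\ge2$. We use the gauge of the
chiral Potts model, which suits odd and even $N$ alike; the passage from the gauge
of~[1] is given in \S6. In the basis $e_1\ot e_1$, $e_1\ot e_2$, $e_2\ot e_1$,
$e_2\ot e_2$ of $\CC^2\ot\CC^2$ put
$$
\sR(x,y)=\begin{pmatrix} y-\om x&&&\\ &y-x&(1-\om)x&\\
&(1-\om)y&\om(y-x)&\\ &&&y-\om x\end{pmatrix}.
$$
We study polynomial solutions of
\begin{equation}\label{rtt}
\sR(x,y)T_1(x)T_2(y)=T_2(y)T_1(x)\sR(x,y),\qquad
T(z)=\mat{A(z)}{B(z)}{C(z)}{D(z)},
\end{equation}
whose entries act in a finite-dimensional space $V\ne0$. Each entry commutes with
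itself at different $z$. Writing $A=A(x)$, $A'=A(y)$ and so on, we also have
\begin{equation}\label{rel}
\begin{aligned}
\om(y-x)\,CA'&=(y-\om x)A'C-(1-\om)y\,AC',\\
\om(y-x)\,C'D&=(y-\om x)DC'-(1-\om)x\,D'C,\\
\om(y-x)\,[D,A']&=(1-\om)(x\,B'C-y\,BC'),\\
\om(y-x)\,A'B&=(y-\om x)BA'-(1-\om)x\,B'A,\\
\om(y-x)\,DB'&=(y-\om x)B'D-(1-\om)y\,BD',\\
\om(y-x)\,CB'&=(y-x)B'C+(1-\om)y\,(A'D-AD').
\end{aligned}
\end{equation}

\st{Definition 1.} A solution is a {\em monodromy matrix of degree $M$} if
$\deg T\le M$, $\deg C<M$, $B(0)=0$, and the coefficients of $z^0$ and $z^M$ in
$A$ and $D$ are invertible. We write $H=D(0)$.

\medskip

The operator $H$ commutes with $A$ and $D$, while $HB=\om^{-1}BH$ and $HC=\om CH$.
The matrix $\sR(x,\om x)$ has rank one, and its kernel consists of the symmetric
tensors. This gives the {\em quantum determinant} $Q(z)$:
\begin{equation}\label{qdet}
T^t(z/\om)\,J\,T(z)=Q(z)HJ,\qquad J=\mat01{-1}0,\qquad Q(0)=1,
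\end{equation}
where $t$ is the transposition in $\CC^2$. The {\em average} of $T$ is the matrix
$$
\cT(w)=\mat{\cA}{\cB}{\cC}{\cD},\qquad
\cT_{ij}(z^N)=\prod_{k=1}^N T_{ij}(\om^kz).
$$
The {\em product} $V\ot W$ carries the matrix $T_V(z)T_W(z)$. The following facts
are known [4], [5,~\S\S1,\,2]. The operators $Q(z)$, $\cT_{ij}(w)$, $A(0)$ and the
coefficient $\delta$ of $(-z)^M$ in $D$ commute with all entries of $T$. Moreover,
\begin{equation}\label{mult}
\cT_{V\ot W}=\cT_V\cT_W,\qquad Q_{V\ot W}=Q_VQ_W,\qquad
\delta_{V\ot W}=\delta_V\delta_W,
\end{equation}
\begin{equation}\label{det}
\det\cT(z^N)=\cD(0)\prod_{k=1}^NQ(\om^kz),\qquad
\cD(w)=\cD(0)+\dots+\delta^N(-w)^M.
\end{equation}

\st{Definition 2.} A {\em module} is a space with a monodromy matrix for which
$A(0)=1$ and $\cT_{ij}$, $Q$, $\delta$ are scalars. The triple $(\cT,Q,\delta)$ is
its {\em data}. An {\em $L$-operator} is a module of degree one.

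\medskip

By Schur's lemma every irreducible monodromy matrix becomes a module after division
by a constant. Products and nonzero subquotients of modules are modules. We write
$\simeq$ for equivalence. Thus $V\ot W\simeq W\ot V$ means that
$RT_V(z)T_W(z)=T_W(z)T_V(z)R$ for an invertible $R$ independent of~$z$.

A polynomial matrix $\cT(w)$ is {\em admissible of degree $M$} if $\cT(0)$ is
invertible and lower triangular with $\cA(0)=1$, and $w^{-M}\cT(w)$ has an
invertible upper triangular limit at infinity. A triple $(\cT,Q,\delta)$ is
admissible if, in addition, $Q(0)=1$ and (\ref{det}) holds. The data of a module are
admissible, and every admissible matrix belongs to an admissible triple. A
{\em zero} of a matrix is a point where all its entries vanish. We say that $z$ lies
{\em over} $\zeta$ if $z^N=\zeta$.

Each joint eigenvalue of the operators $A(z)$ has the form $\prod_i(1-z/s_i)$.
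Assign to it the monomial $\prod_i\xi_{s_i}$ in independent variables $\xi_s$. The
sum of these monomials, with algebraic multiplicities, is the {\em character}
$\chi(V)$.

\st{Theorem 1} [5, Theorem~1 and \S2]. Call an admissible triple of degree $M$
{\em generic} if the zeros of $\cA$ are simple and $\cB\cC\ne0$ at each of them.
A generic triple is the data of exactly one irreducible module. Its dimension is
$N^M$, and the joint spectrum of the $A(z)$ in it is simple, that is,
\begin{equation}\label{char}
\chi=\prod_{\cA(\zeta)=0}\ \sum_{s^N=\zeta}\xi_s .
\end{equation}

\medskip

We need three elementary lemmas. Let $\tau$ denote the transposition of operators in
$V$, applied to each entry of a matrix, and let $\adj T=J^{-1}T^tJ$. On the dual space
define
$$
T^\dagger(z)=Q(z)\bigl(T(z)^{-1}\bigr)^\tau=\bigl(H^{-1}\adj T(z/\om)\bigr)^\tau,
\qquad
T^\vee(z)=\mat{A^\tau}{zC^\tau}{z^{-1}B^\tau}{D^\tau}.
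$$

\st{Lemma 1.} (a) $V^\dagger$ is a module with average $\adj\cT/\cD(0)$ and quantum
determinant $Q(z/\om)$. On the canonical vector $\iota\in V\ot V^\dagger$ the
monodromy matrix acts as the scalar $Q(z)$.

(b) $V^\vee$ is a module with the same $\cA$, $\cD$, $\cB\cC$, $Q$, $\delta$ as $V$,
and $(V\ot W)^\vee\simeq W^\vee\ot V^\vee$.

\pf Inversion and $\tau$ each reverse the order of the factors in (\ref{rtt}), so
$T^\dagger$ is a solution. Its average is found from the commutation rules for $H$.
The statement about $\iota$ is the identity $TT^{-1}=1$. The scalar solution $Q(z)$
has quantum determinant $Q(z)Q(z/\om)$, so (\ref{mult}), applied to $\iota$, gives
that of $V^\dagger$. For (b), transpose (\ref{rtt}) in all spaces and conjugate by
$\operatorname{diag}(x,1)\ot\operatorname{diag}(y,1)$; this restores $\sR$. The
equality of the quantum determinants follows from (\ref{rtt}) at $y=\om x$.
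\hfill$\square$

\st{Lemma 2.} Let $T$ be any polynomial solution of (\ref{rtt}) with $\cC=0$.

(a) In some basis all $A(z)$ are triangular and all $C(z)$ are strictly triangular.
Hence $\chi(X\ot V)=\chi(X)\chi(V)$ for modules $X,V$ with $\cC_V=0$.

(b) There is a {\em highest vector} $\Omega\ne0$ with $C(z)\Omega=0$,
$A(z)\Omega=a(z)\Omega$, $D(z)\Omega=d(z)\Omega$. An irreducible solution with
$\cB=\cC=0$ is determined by the {\em weights} $a,d$.

\pf The $C(z)$ commute and are nilpotent, so they have a nonzero common kernel. By the
first three relations (\ref{rel}), $A$ and $D$ preserve this kernel and commute on it.
This gives $\Omega$. The first relation involves only $A$ and $C$, so we can pass to
$V/\CC\Omega$ and obtain (a) by induction. For the character, note that $A$ acts in
$X\ot V$ as $A\ot A+B\ot C$.

Let $V$ be irreducible with $\cB=0$. By the last three relations, $V$ is spanned by the
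vectors $B(z_1)\cdots B(z_k)\Omega$. The $B(z)$ commute and are nilpotent, so
$V=\CC\Omega\oplus V^-$, where $V^-=\sum_z\im B(z)$. If $V'$ is another such solution
with the same weights, the invariant subspace of $V\oplus V'$ generated by
$(\Omega,\Omega')$ lies in $\CC(\Omega,\Omega')\oplus V^-\oplus V'^-$. It is
therefore proper, and so is the graph of an equivalence. \hfill$\square$

\st{Lemma 3} (cf.\ [6, \S3]). Let $X,Y$ be modules, $Y$ irreducible, and let $Z$ be a
vector space. If $G\subset X\ot Y$ is a nonzero submodule and $G\ot Z\subset X\ot G'$
for a subspace $G'\subset Y\ot Z$, then $G'=Y\ot Z$. The same holds with all tensor
factors in the opposite order.

\pf Let $Y_0\ne0$ be the least subspace with $G\subset X\ot Y_0$. Then
$Y_0\ot Z\subset G'$. By (\ref{qdet}), $T_X(z)$ is invertible for almost all $z$, so
$T_Y(z)$ maps $\CC^2\ot G$ into $\CC^2\ot X\ot Y_0$. Hence $Y_0$ is a submodule, and
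$Y_0=Y$. For the opposite order use $T^t$ in place of $T$. \hfill$\square$

\section*{\S2. Formulation of the main theorems}

The irreducible modules are built from pieces of two kinds.

\st{Theorem 2.} Let $(\cT,Q,\delta)$ be an admissible triple of degree $M$ such that
$\cT$ has no zeros. Then exactly one irreducible module has these data. Its dimension
is $N^M$, and its character is (\ref{char}), the zeros of $\cA$ being counted with
multiplicity.

\medskip

We call these modules {\em primitive}. Those of degree zero are the one-dimensional
modules $K_\delta$ with $T=\operatorname{diag}(1,\delta)$.

The pieces of the second kind are the usual higher spin $L$-operators. For $x\ne0$ and
$1\le n\le N$, the {\em string} $S(x,n)$ has a basis $v_0,\dots,v_{n-1}$ with
\begin{equation}\label{string}
\begin{aligned}
Av_k&=(1-\om^{-k}z/x)\,v_k,& Bv_k&=z\,v_{k+1},\\
Dv_k&=(\om^{n-1-k}-z/x)\,v_k,\quad& Cv_k&=c_k\,v_{k-1},
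\end{aligned}
\end{equation}
where $v_{-1}=v_n=0$ and $c_k=-x^{-1}(1-\om^{n-k})(1-\om^{-k})$. It is irreducible,
because $A$ has simple spectrum and $c_k\ne0$ for $0<k<n$. Its average is the scalar
$1-w/x^N$, the zeros of its $Q$ are $x$ and $\om^nx$, and its character is
$\xi_x+\xi_{\om x}+\dots+\xi_{\om^{n-1}x}$. The string $S(x,1)$ is the scalar factor
$1-z/x$.

\st{Definition 3.} The pair $(x,n)$ is an {\em arc} with {\em ends} $x,\om^nx$ and
{\em interior} $\{\om x,\dots,\om^{n-1}x\}$. It is {\em short} if $n<N$. Two arcs
{\em cross} if they can be written as $(x,n)$ and $(\om^kx,m)$ with $0<k<n<k+m$. An arc
crosses a point if the point is in its interior.

\st{Definition 4.} Consider a product
\begin{equation}\label{std}
V=S(x_1,n_1)\ot\dots\ot S(x_k,n_k)\ot P
\end{equation}
with $P$ primitive. Its {\em arcs} are the $(x_i,n_i)$, and its {\em rays} are the zeros
of $Q_P$. We call $P$ its {\em primitive part} and write $\cT^0_V=\cT_P$. The product is
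{\em standard} if no arc crosses another arc or a ray.

\st{Theorem 3.} The irreducible modules are exactly the standard products. The factors
of a standard product can be permuted freely, and they are determined by its equivalence
class. They are even determined by the data together with the short arcs. In particular,
an irreducible module of degree $M$ has dimension $n_1\cdots n_kN^{M-k}$, where $k$ is the
degree of the greatest common divisor of $\cA,\cB,\cC,\cD$.

\st{Theorem 4.} A product $V_1\ot\dots\ot V_m$ of irreducible modules is irreducible if
and only if
\begin{itemize}
\item[(i)] no arc of one factor crosses an arc or a ray of another;
\item[(ii)] over each zero of the matrix $\cT^0_{V_1}\cdots\cT^0_{V_m}$, all rays of all
factors coincide.
\end{itemize}
In this case the short arcs of the product are those of the factors.

\st{Definition 5.} A pair of irreducible modules $V,W$ is {\em exceptional} if $V$ and $W$
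have two distinct common rays over some zero $\zeta$ of $\cT^0_V\cT^0_W$.

\st{Theorem 5.} Let $V,W$ be irreducible modules.

(a) If the pair is not exceptional, then $V\ot W\simeq W\ot V$ if and only if
$\cT_V\cT_W=\cT_W\cT_V$ and conditions (i), (ii) hold. The operator $R$ is then unique up
to a factor.

(b) If the pair is exceptional and both primitive parts have degree one, then
$V\ot W\simeq W\ot V$ if and only if $\cT_V\cT_W=\cT_W\cT_V$, condition (i) holds, and
$\cT^0_V(\zeta)$ is nilpotent.

\medskip

Theorem 5 covers all pairs of irreducible $L$-operators. For the primitive ones, which
include the cyclic operators of~[1], it reads as follows.

\st{Corollary.} Let $L_1,L_2$ be primitive $L$-operators. An invertible $R$ with
$RL_1L_2=L_2L_1R$ exists if and only if $\cT_1\cT_2=\cT_2\cT_1$ and, at each $\zeta$ with
$\cT_1(\zeta)\cT_2(\zeta)=0$, at least one of the following holds:
\begin{itemize}
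\item all zeros of $Q_1Q_2$ over $\zeta$ coincide;
\item $Q_1=Q_2$ and $\cT_1(\zeta)^2=0$.
\end{itemize}

\section*{\S3. Proof of Theorem 2}

We make the data generic by multiplying with two auxiliary $L$-operators, and then cancel
these operators.

\st{Lemma 4.} Every admissible triple of degree $M$ is the data of some module of
dimension $N^M$ with character (\ref{char}).

\pf This is a version of Hilbert's null cone argument. Let $M\ge1$. The triple is a limit of
generic ones: perturb $\cA,\cB,\cC$ and let the zeros of $Q$ follow those of $\det\cT$. Let
$T^{(k)}$ be the corresponding matrices from Theorem~1, acting in one space of dimension
$N^M$. Fix a norm on the coefficients, and choose the bases so that
$\|T^{(k)}\|\le2\|gT^{(k)}g^{-1}\|$ for all invertible $g$.

Suppose the norms are unbounded. Then a subsequence of $T^{(k)}/\|T^{(k)}\|$ tends to a
solution $T^\infty$ of (\ref{rtt}) of norm one with zero average. Its irreducible
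subquotients have weights $a=d=0$, so by Lemma~2(b) they are one-dimensional zero solutions.
Thus all coefficients of $T^\infty$ are strictly triangular in some basis, and
$\|gT^\infty g^{-1}\|<1/2$ for some $g$. This contradicts the choice of bases.

Hence a subsequence of $T^{(k)}$ converges. The limit has the required data and character by
continuity. Its extreme coefficients are invertible, because their $N$-th powers are nonzero
scalars. \hfill$\square$

\medskip

Call an $N$-dimensional $L$-operator $U$ {\em regular} if its average
\begin{equation}\label{U}
\cT_U=\mat{1+\alpha w}{\beta w}{\gamma}{h+dw}
\end{equation}
has $\beta\gamma\ne0$ and $\det\cT_U$ has two distinct zeros. A matrix (\ref{U}) is
admissible when $\alpha hd\ne0$.

\st{Lemma 5.} Let $U$ be regular, and let $X,X'$ be modules such that $\cA_X\cA_{X'}$ and
$\det\cT_U$ have no common zero. Then every homomorphism $X\ot U\to X'\ot U$ has the form
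$\psi\ot1$ for a homomorphism $\psi\colon X\to X'$. The same holds with $U$ on the left.

\pf Put $E=U\ot U^\dagger$. The average of $U\ot K_s\ot U^\dagger$ is
$$
\frac1h\mat{\cA\cD-s^N\cB\cC}{(s^N-1)\cA\cB}{(1-s^N)\cC\cD}{s^N\cA\cD-\cB\cC},
$$
where $\cA,\dots,\cD$ are the entries of (\ref{U}). It is generic for $s\ne1$ close to $1$.
The dimension is $N^2$, so by Theorem~1 the character is (\ref{char}). By continuity
(\ref{char}) holds for $E$. As $\cA_E=h^{-1}\det\cT_U$ has simple zeros, the joint spectrum of
the $A(z)$ in $E$ is simple. In particular, the eigenvalue $Q_U$, which belongs to $\iota$,
does not occur in $E/\CC\iota$.

Given a homomorphism $\varphi$, consider the map $v\mapsto(\varphi\ot1)(v\ot\iota)$ from $X$
to $X'\ot E$, followed by the projection to $X'\ot(E/\CC\iota)$. It intertwines
$Q_U(z)A_X(z)$ with $A(z)$. If it is nonzero, Lemma~2(a) gives $Q_Ua=a'e$ for some eigenvalues
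$a,a',e$ of $A$ in $X$, $X'$, $E/\CC\iota$. All zeros of $Q_U$ and $e$ lie over zeros of
$\det\cT_U$, and no zero of $a$ or $a'$ does. So $e=Q_U$, which is impossible.

Therefore $(\varphi\ot1)(X\ot\iota)\subset X'\ot\iota$, that is, $\varphi=\psi\ot1$. The map
$\psi$ is a homomorphism because $T_U(z)$ is invertible for almost all $z$. The left-hand
version follows by Lemma~1(b). \hfill$\square$

\medskip

Now let $\cT$ be admissible and without zeros. We choose regular $U,U'$ in four steps, marking
the parameters of $U'$ by primes.

First, the row $(p_1,p_2)=(1+\alpha w,\ \beta w)\,\cT$ can vanish only at zeros of $\det\cT$,
where $\cT$ has rank one. So $p_1,p_2$ are coprime for almost all $\alpha,\beta$. Second, the
lower row of (\ref{U}) lets us prescribe the quadratic polynomial $\det\cT_U$; we make $U$
regular with $\det\cT_U$ coprime to $\cA$. Third, take $\alpha'\ne0$ with $1+\alpha'w$ coprime
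to $p_2$. For almost all $\gamma'$ the polynomial $p=(1+\alpha'w)p_1+\gamma'p_2$ has simple
zeros and is coprime to $\det\cT_U\det\cT$. Fourth, choose the right column of $\cT_{U'}$ so
that $U'$ is regular and $\det\cT_{U'}$ is coprime to $p\,p_1$.

The upper left entry of $\cT_U\cT\cT_{U'}$ is $p$, and it is coprime to the determinant. Hence
this matrix is generic. Let $X_0$ be the module from Lemma~4, and let $X$ be any irreducible
module with the same data. The module $U\ot X_0\ot U'$ has dimension $N^{M+2}$, so it is the
only irreducible module with its data. It follows that $X_0$ is irreducible, and that
$U\ot X_0\ot U'$ embeds in $U\ot X\ot U'$. Applying Lemma~5 to $U'$ and then to $U$, we get a
nonzero homomorphism $X_0\to X$. This proves Theorem~2.

\st{Remark.} Consequently, if $\cT$ has no zeros, every module with average $\cT$ has dimension
divisible by $N^M$. If the dimension equals $N^M$, the module is determined by its data.

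\section*{\S4. Proof of Theorems 3 and 4}

We first use the fusion procedure~[7] to move a string past an arbitrary module $Y$. The matrix
$y^{-1}\sR(z,y)$, as a function of $z$, is the monodromy matrix of $F(y)\simeq S(y/\om,2)$.
Relation (\ref{rtt}) says that $T_Y(y)$, composed with the flip of factors, is a homomorphism
$Y\ot F(y)\to F(y)\ot Y$.

Fix $S=S(x,n)$ and put $y_i=\om^ix$. Let $\Sigma\subset F(y_{n-1})\ot\dots\ot F(y_1)$ be the
$n$-dimensional space of symmetric tensors. It is the common kernel of the operators
$\sR_{i,i+1}(y_i,y_{i+1})$, so it is a submodule by the Yang--Baxter equation for $\sR$. The
weights of $e_1\ot\dots\ot e_1$ are those of $v_0\in S$ multiplied by
$\prod_{i=1}^{n-2}(1-z/y_i)$. By Lemma~2(b) and equality of dimensions, $\Sigma$ is $S$ up to
this scalar factor. By (\ref{qdet}), the operator
\begin{equation}\label{fus}
T_1(ty_1)\,T_2(ty_2)\cdots T_{n-1}(ty_{n-1}),\qquad T=T_Y,
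\end{equation}
preserves $\Sigma\ot Y$. Thus it gives a homomorphism
$$
\rho_Y(t)\colon\ Y\ot S_t\to S_t\ot Y,
$$
where $S_t$ carries the matrix $T_S(z/t)$. For $n=1$ we take the flip. Put also
$\rho'_Y(t)=\prod_iQ_Y(ty_i)\cdot\rho_Y(t)^{-1}$. This map comes from the product of the matrices
$H^{-1}\adj T(ty_i/\om)$ in the reverse order. Both maps are polynomial in $t$ and commute with
homomorphisms of $Y$. They satisfy
\begin{equation}\label{hex}
\rho_{Y\ot Y'}=(\rho_Y\ot1)(1\ot\rho_{Y'}),\qquad
\rho'_{Y\ot Y'}=(1\ot\rho'_{Y'})(\rho'_Y\ot1).
\end{equation}
Both are invertible at $t=1$ if $Q_Y$ has no zeros in the interior of $(x,n)$. Let $r_Y$ be the
first nonzero Taylor coefficient of $\rho_Y(t)$ at $t=1$. It is a homomorphism $Y\ot S\to S\ot Y$.

\st{Lemma 6.} The module $S\ot S$ is irreducible, and $\rho_S(1)$ is a nonzero scalar.

\pf Let $v=\sum_j\mu_j\,v_j\ot v_{m-j}\ne0$ be killed by all $C(z)=C\ot A+D\ot C$, and let $j$ be
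the least index with $\mu_j\ne0$. If $j>0$, the coefficient of $v_{j-1}\ot v_{m-j}$ in $C(z)v$ is
nonzero. So $j=0$ and $m<n$. If $m>0$, the coefficient of $v_0\ot v_{m-1}$ at $z=\om^{m-1}x$ is
$\mu_0c_m(\om^{n-1}-\om^{m-1})\ne0$. Hence the common kernel of the $C(z)$ is spanned by
$v_0\ot v_0$, and every nonzero submodule contains this vector.

By Lemma~2(b), $S^\vee\simeq S$. So every nonzero submodule of $(S\ot S)^\vee$ contains the
functional dual to $v_0\ot v_0$. Taking annihilators, we see that no proper submodule of $S\ot S$
contains $v_0\ot v_0$. Thus $S\ot S$ is irreducible. The map $\rho_S(1)$ is invertible, since the
ends of an arc are not in its interior. \hfill$\square$

\st{Lemma 7.} For irreducible $Y$, the module $S\ot Y$ is irreducible if and only if $r_Y$ is
invertible.

\pf Necessity is clear, as $r_Y\ne0$. For sufficiency we follow Kang, Kashiwara, Kim and Oh~[6].
Let $G\subset S\ot Y$ be a nonzero submodule. The map $\rho_{S\ot Y}(t)$ sends $G\ot S$ into
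$S\ot G$. By (\ref{hex}) and Lemma~6, so does $1\ot r_Y$. Thus $G\ot S\subset S\ot r_Y^{-1}(G)$,
and Lemma~3 gives $G\supset\im r_Y$. \hfill$\square$

\st{Lemma 8.} A standard product is irreducible, and its factors can be permuted. Its character
determines its short arcs. These arcs and the data determine all the factors.

\pf Let $(x,n)$ and $(y,m)$ be arcs that do not cross, with $n\le m$. Then no end of $(y,m)$ is
interior to $(x,n)$. Indeed, let $0<k<n$. If $y=\om^kx$, then $0<k<n<k+m$. If $\om^my=\om^kx$,
then $x=\om^{m-k}y$ and $0<m-k<m<m-k+n$. Both cases are crossings.

Hence any two factors of (\ref{std}) are interchanged by an invertible $\rho(1)$. Also, the
interior of a shortest arc contains no zero of $Q$. Irreducibility follows from Lemma~7 by
induction on the number of arcs.

By Lemma~2(a) and Theorem~2, the character is a product of linear forms. The forms with fewer than
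$N$ terms are the characters of the short strings, so unique factorization recovers the short arcs.
The total number of arcs over $\zeta$ is the order of vanishing of $\cT$ at $\zeta$. An arc $(x,N)$
crosses every ray and every arc of length $N$ based at another point over $x^N$. So if such an arc is
present, all zeros of $Q$ over $x^N$ that remain after removing the ends of the short arcs equal $x$.
This recovers all arcs. The data of $P$ then follow from (\ref{mult}). \hfill$\square$

\medskip

It remains to show that there are no other irreducible modules. We start from a form of Baxter's
$TQ$-relation (cf.~[3,\,8]).

\st{Lemma 9.} Let $Q_Y(y)=0$. Then the image of $T_Y(y)$ in $F(y)\ot Y$ has the form
$S(y/\om,1)\ot Y^+$, and the quotient by it has the form $S(y,1)\ot Y^-$. Each $Y^\pm$ is either zero
or a module with average $\cT_Y$, whose $Q$ is obtained from $Q_Y$ by moving one zero from $y$ to
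$\om^{\pm1}y$.

\pf Up to a constant, the matrix of $F(y)\ot Y$ is $\sR_{01}(z,y)T_0(z)$, where the index $1$ refers
to $F(y)$. By (\ref{qdet}), $\sR_{01}(y/\om,y)T_0(y/\om)T_1(y)=0$. So on the image this matrix is
divisible by $1-\om z/y$. Next, $\sR_{01}(y,y)$ is a multiple of the flip $\Pi$, and
$\Pi T_0(y)=T_1(y)\Pi$. So on the quotient the matrix is divisible by $1-z/y$. The data follow from
(\ref{mult}). \hfill$\square$

\medskip

We shall also use the following consequence of Lemma~2(b). In an irreducible module of degree $M$ with
scalar average, the weights satisfy $\prod_ka(\om^kz)=\prod_kd(\om^kz)$. So their zeros can be paired
as $x_i$ and $\om^{n_i-1}x_i$, and the module is a composition factor of
\begin{equation}\label{res}
K_\varepsilon\ot S(x_1,n_1)\ot\dots\ot S(x_M,n_M),\qquad\varepsilon^N=1 .
\end{equation}

Consider the Grothendieck ring of modules. The class of a string is central. Indeed,
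$S_t\ot Y\simeq Y\ot S_t$ for almost all $t$. So the traces of all products of entries agree for
every $t$, and these traces determine the composition factors. The class of $K_\om$ is also central,
since $H$ conjugates $Y\ot K_\om$ into $K_\om\ot Y$.

Let $\mathcal G$ be the quotient of this ring by the relations $[K_\om]=1$ and $[S(x,1)]=1$ for all
$x$. It has a basis of {\em similarity classes} of irreducible modules, where similarity is generated
by multiplication with $K_\om$ and the $S(x,1)$. These multiplications preserve standard products.
Conversely, if $S(x,1)\ot V$ is standard, then $\xi_x$ divides its character. So $(x,1)$ is one of its
arcs, and $V$ is standard. Thus a module similar to a standard one is standard.

\st{Lemma 10.} If a product (\ref{std}) is not standard, then its class in $\mathcal G$ is a sum of at
least two classes of products of the form (\ref{std}).

\pf Fix $x$ and put $x_i=\om^ix$, $\xi_i=\xi_{x_i}$ for $i\in\mathbb Z$. Let $f_j=[F(x_j)]$ and
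$s_{ii}=0$, and let $s_{ij}=[S(x_i,j-i)]$ for $0<j-i\le N$. Consider the recurrence
\begin{equation}\label{rec}
f_ju_j=u_{j+1}+u_{j-1}.
\end{equation}

Let $p_j$ be the class of a primitive module with one ray at $x_j$, the average and the other rays
being fixed. Then $p_j$ satisfies (\ref{rec}). Indeed, $T(z)$ vanishes nowhere, since $\cT$ has no
zeros. So $T(x_j)$ is nonzero and, by (\ref{qdet}), singular. Both modules $Y^\pm$ in Lemma~9 are then
nonzero, and by the Remark in \S3 both are primitive.

Next apply Lemma~9 to $Y=S(x_i,j-i)$ and $y=x_j$. We get
\begin{equation}\label{xi}
(\xi_{j-1}+\xi_j)(\xi_i+\dots+\xi_{j-1})=\xi_{j-1}\,\chi(Y^+)+\xi_j\,\chi(Y^-).
\end{equation}
By (\ref{res}), the composition factors of $Y^\pm$ are, up to $K_\varepsilon$, strings with ends $x_i$
and $x_{j\pm1}$.

Let $j-i<N$. The string running from $x_{j+1}$ to $x_{i+N}$ (possible if $j+1<i+N$) would bring
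$\xi_{j+1}$ into (\ref{xi}). The string running from $x_{j-1}$ to $x_{i+N}$ would bring $\xi_j^2$.
Neither occurs on the left. The coefficient of $\xi_{j-1}^2$ and the dimension now give
$f_js_{ij}=s_{i,j+1}+s_{i,j-1}$.

Let $j-i=N$. The coefficients of $\xi_{j-1}^2$ and $\xi_j^2$ show that $S(x_{i+1},N-1)$ occurs once in
$Y^+$ and $S(x_i,N-1)$ occurs once in $Y^-$. The other factors have dimension one. Hence
\begin{equation}\label{clo}
f_js_{ij}=s_{i,j-1}+s_{i+1,j}+2,\qquad j=i+N .
\end{equation}

Extend $s_{ij}$ to all $j\in\mathbb Z$ by (\ref{rec}); these elements are central. Every solution of
(\ref{rec}) satisfies
\begin{equation}\label{pto}
s_{ik}u_j=s_{ij}u_k+s_{jk}u_i .
\end{equation}
Indeed, both sides solve (\ref{rec}) in $k$, and they agree at $k=j$. They agree at $k=j+1$ because
$s_{i,j+1}u_j-s_{ij}u_{j+1}$ does not depend on $j$ and equals $u_i$ at $j=i$. Taking $u_j=s_{kj}$ and
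$j=k+1$, we get $s_{ik}=-s_{ki}$. So $s_{ij}$ solves (\ref{rec}) in its first index too. Also
\begin{equation}\label{wrap}
s_{i,l+N}=2s_{il}+s_{l,i+N},
\end{equation}
since both sides solve (\ref{rec}) in $l$ and agree at $l=i$ and, by (\ref{clo}), at $l=i+1$.

A crossing of an arc with a ray, or of two arcs, is now resolved by (\ref{pto}):
$$
s_{ik}p_j=s_{ij}p_k+s_{jk}p_i,\qquad
s_{ik}s_{jl}=s_{ij}s_{kl}+s_{jk}s_{il}.
$$
Here $i<j<k<l$, $k-i\le N$ and $l-j\le N$. Every $s$ on the right is the class of a string, except
$s_{il}$ when $N<l-i<2N$. In that case $s_{il}$ is a sum of three such classes by (\ref{wrap}).
\hfill$\square$

\medskip

{\it Proof of Theorem 3.} By Lemmas 8 and 10 and induction on the dimension, all composition factors of
any product (\ref{std}) are standard. Let $V$ be irreducible. Divide $\cT_V$ by the greatest common
divisor of its entries, normalized to be $1$ at $w=0$. The result is admissible and has no zeros, so it
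is the average of a primitive module $P$. The average of $P^\dagger\ot V$ is scalar, so its composition
factors occur in products (\ref{res}). By Lemma~1, $P\ot P^\dagger\ot V$ contains the submodule
$\iota\ot V$, which is similar to $V$. Hence $V$ is similar to a composition factor of a product
(\ref{std}), and so is standard. The other statements are in Lemma~8. \hfill$\square$

\medskip

{\it Proof of Theorem 4.} Let $P_i$ be the primitive part of $V_i$, and let $X=P_1\ot\dots\ot P_m$ have
degree $M$. The class of $V_1\ot\dots\ot V_m$ is the product of $[X]$ and the central classes of all the
strings.

Suppose the product is irreducible. Then (i) holds by Lemma~10. Also $X$ is irreducible of dimension
$N^M$, so by Theorem~3 it has no short arcs. Over a zero of $\cT_X$ it therefore has an arc $(x,N)$, and
all zeros of $Q_X$ over $x^N$ equal $x$. This is (ii).

Conversely, assume (i) and (ii). Every arc of a composition factor of $X$ lies over a zero of $\cT_X$.
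By (ii) its ends coincide, so it is $(x,N)$ for a ray $x$ of some $V_i$. The factor thus has dimension
$N^M$ and equals $X$. An arc crosses $(x,N)$ exactly when it crosses the point $x$. So by (i) the product
of $X$ with all the strings is standard. \hfill$\square$

\section*{\S5. Proof of Theorem 5}

Commutativity of the averages is necessary by (\ref{mult}). If it holds together with (i) and (ii), then
$V\ot W$ and $W\ot V$ are irreducible and have the same data and short arcs. They are equivalent by
Theorem~3, and $R$ is unique up to a factor by Schur's lemma. The next two lemmas complete part (a).

\st{Lemma 11.} Let $V,W$ be irreducible with primitive parts $P,P'$. Then $V\ot W\simeq W\ot V$ if and
only if (i) holds and $P\ot P'\simeq P'\ot P$.

\pf If (i) holds, every string can be moved past every other factor. This gives sufficiency.

For necessity, let $V=S\ot V'\simeq V'\ot S$, where $S$ is one of the strings of $V$. Put $X=V'\ot W$ and
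$X'=W\ot V'$. We have an equivalence $\varphi\colon S\ot X\to X'\ot S$, and
$\rho_{X'\ot S}(\varphi\ot1)=(1\ot\varphi)\rho_{S\ot X}$. By (\ref{hex}) and Lemma~6, the leading terms at
$t=1$ give
$$
(r_{X'}\varphi)\ot1_S=1_S\ot(\varphi\,r_X)\colon\quad S\ot X\ot S\to S\ot X'\ot S .
$$
As at the end of the proof in [1, \S3], this one operator acts trivially in both outer spaces. Hence
$r_{X'}\varphi=1\ot\psi$ for a homomorphism $\psi\colon X\to X'$.

By Lemma~7, $r_{V'}$ is invertible. Therefore $r_{X'}=(r_W\ot1)(1\ot r_{V'})$, and
$\im r_W\ot V'=S\ot\im\psi$. Lemma~3 shows that $\psi$ is surjective, and then so is $r_W$. Thus
$V'\ot W\simeq W\ot V'$, and $S\ot W$ is irreducible. By Theorem~4 the arc of $S$ crosses no arc or ray of
$W$. We remove in this way all strings of $V$, and then all strings of $W$. \hfill$\square$

\st{Lemma 12.} Let $V,W$ be primitive and $V\ot W\simeq W\ot V$. If (ii) fails, the pair is exceptional.

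\pf Let (ii) fail at $\zeta$. Take an irreducible submodule $Y$ of $V\ot W$; it also embeds in $W\ot V$.
It has arcs over $\zeta$. They are short, since the zeros of $Q_Y=Q_VQ_W$ over $\zeta$ do not all coincide.
Let $(x,n)$ be a shortest one, and put $S_0=S(x,n)$. Its interior contains no ray of $V$ or $W$. We show
that both its ends are rays of $W$. By symmetry they are then rays of $V$ too.

Suppose $x$ is not a ray of $W$. Take $S=S(x/\om,n+1)$, whose arc has interior $\{x,\dots,\om^{n-1}x\}$,
and consider its maps $\rho$ at $t=1$. They have three properties.

First, $\rho_W$ is invertible. Second, $\rho_V\ne0$. Indeed, the matrix elements of (\ref{fus}) between
$e_j\ot\dots\ot e_j$ and $e_i\ot\dots\ot e_i$ are $T_{ij}(x)\cdots T_{ij}(\om^{n-1}x)$. If all of them
vanished, we would have $\cT_V(\zeta)=0$. Third, $\rho_Y=0$. Indeed, $\rho_{S_0}$ kills the product of the
highest vectors, because the weight $a$ of $S_0$ vanishes at $x$. The module $S_0\ot S$ is irreducible by
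Lemma~8, so $\rho_{S_0}=0$, and (\ref{hex}) applies.

Now $\rho_{W\ot V}=(\rho_W\ot1)(1\ot\rho_V)$ kills $Y\ot S$. So $Y\ot S\subset W\ot\ker\rho_V$, and Lemma~3
gives $\rho_V=0$, a contradiction.

Suppose $\om^nx$ is not a ray of $W$. Take $S=S(x,n+1)$ and use $\rho'$ at $t=1$. As before, $\rho'_W$ is
invertible and $\rho'_V\ne0$. Also $\rho'_Y=0$, because the weight $d$ of $S_0$ vanishes at $\om^{n-1}x$.
The embedding $Y\subset V\ot W$ gives $S\ot Y\subset\ker\rho'_V\ot W$. This again contradicts Lemma~3.
\hfill$\square$

\medskip

We turn to part (b). By Lemma~11 we may assume that $V,W$ are primitive $L$-operators with commuting
averages. They have the same rays $x$ and $x'=\om^nx$, $0<n<N$, and $\cT_V(\zeta)\cT_W(\zeta)=0$ at
$\zeta=x^N$.

We shall factorize averages, in the manner of [5, \S3], and use the following rule. Let $X$ be a primitive
module of degree two, and let $\cT_X=\cP_1\cP_2$ with $\cP_1$ admissible of degree one and $\cP_2$
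polynomial. The conditions at $0$ and $\infty$ show that $\cP_2$ is admissible of degree one too.
Distribute the zeros of $Q_X$ between the two factors in any way compatible with their determinants, and
factor $\delta_X$ accordingly. By Theorem~2 we get primitive $L$-operators with $X\simeq P_1\ot P_2$.
Below, the line spanned by $(1,m)^t$ is said to have {\em slope} $m$.

\st{Lemma 13.} If $\cT_V(\zeta)$ is nilpotent, then $V\ot W\simeq W\ot V$.

\pf The nonzero singular matrix $\cT_W(\zeta)$ commutes with $\cT_V(\zeta)$, so the two are proportional.
Let $\ell$ be their common image. Take a regular $U$ with $1+\alpha\zeta\ne0$, such that the zeros of
$\det\cT_U$ differ from $\zeta$ and from the zeros of $\cA_{V\ot W}$. Let $\eta$ be one of them. The image
of $\cT_U(\eta)$ has slope
$$
m'=\frac{\gamma}{1+\alpha\eta}=\frac{h+d\eta}{\beta\eta}.
$$
We may assume that the slope $m$ of $\cT_U(\zeta)\ell$ is finite, and that $m\ne m'$ and
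$m\zeta\ne m'\eta$. If $\ell$ is a coordinate axis, this holds because $m$ equals $\gamma/(1+\alpha\zeta)$
or $(h+d\zeta)/(\beta\zeta)$. Otherwise replace $U$ by $U\ot K_s$ with small $s$. This keeps $m'$ and makes
$m$ close to $\gamma/(1+\alpha\zeta)$.

Let $\cP_1$ be the matrix of the form (\ref{U}) with parameters
$$
\alpha_1=\frac{m-m'}{m'\eta-m\zeta},\quad\beta_1=1,\quad\gamma_1=m(1+\alpha_1\zeta),\quad
h_1=\frac{\zeta\eta(m-m')}{\eta-\zeta},\quad d_1=\frac{m'\eta-m\zeta}{\eta-\zeta}.
$$
It is admissible. Its determinant has simple zeros $\zeta,\eta$, and its images there have slopes $m,m'$.
So $\cP_1^{-1}\cT_U\cT_V$ and $\cP_1^{-1}\cT_U\cT_W$ are polynomial, and
$$
U\ot V\simeq P_1\ot P_2,\qquad U\ot W\simeq P_1\ot P_2'
$$
with one and the same $P_1$. We give the ray $x$ to $P_1$, and the ray $x'$ to $P_2$ and $P_2'$.

The same construction for $V^\vee,W^\vee$ gives a regular $U'$ with
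$$
W\ot U'\simeq P_3\ot P_4,\qquad V\ot U'\simeq P_3'\ot P_4,
$$
where $P_4$ has the ray $x$, and $P_3,P_3'$ have the ray $x'$. We take the zeros of $\det\cT_{U'}$ different
from $\zeta$ and from the zeros of $\det\cT_U$ and $\cA_{U\ot V\ot W}$.

The products $P_2\ot P_3$ and $P_2'\ot P_3'$ have the same data, because $\cT_V$ and $\cT_W$ commute. In each
of them, rays over the same point coincide. By Theorems 4 and~3 they are equivalent. Hence
$U\ot V\ot W\ot U'\simeq U\ot W\ot V\ot U'$, and Lemma~5 cancels $U'$ and $U$. \hfill$\square$

\st{Lemma 14.} If $\cT_V(\zeta)$ is not nilpotent, then $V\ot W\not\simeq W\ot V$.

\pf Put $\theta=1-w/\zeta$. The determinants of both averages are constant multiples of $\theta^2$. If
$\cT_V$ were triangular, both diagonal entries would vanish at $\zeta$, and $\cT_V(\zeta)$ would be
nilpotent. So all entries of the rank one matrix $\cT_V(\zeta)$ are nonzero.

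Near $\zeta$ the two averages are diagonal in a common holomorphic basis. Their eigenvalues vanish there to
orders $(0,2)$ and $(2,0)$. Hence $\cT_V\cT_W/\theta^2$ is admissible of degree zero, that is, constant and
diagonal. It commutes with $\cT_V$, so $\cT_V\cT_W=\theta^2$. The images of $\cT_V(\zeta)$ and
$\cT_W(\zeta)$ are the two eigenlines of $\cT_V(\zeta)$. Their slopes $m_V,m_W$ are finite, nonzero and
distinct.

Take (\ref{U}) with $\beta=-(1+\alpha\zeta)/(\zeta m_V)$ and $\gamma=-m_W(h+d\zeta)$. For almost all
$\alpha,h,d$ this is the average of a regular $U$, since the discriminant of $\det\cT_U$ is nonzero at
$\alpha=d=0$, $h=1$. Also $\det\cT_U(\zeta)\ne0$, as $m_V\ne m_W$. The first row of $\cT_U\cT_V$ and the second
row of $\cT_U\cT_W$ vanish at $\zeta$. The former is divisible by $\theta^2$ only if it equals $(\theta^2,0)$,
that is, only if $\cT_U$ and $\cT_W$ have the same first row. The latter is divisible by $\theta^2$ only if
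$\cT_U$ and $\cT_V$ have proportional second rows. We avoid both cases.

Write the rows of $\cT_U\cT_V$ as $\theta g_1$ and $g_2$. The rows $g_1(\zeta)$ and $g_2(\zeta)$ are nonzero.
They are proportional, since the determinant has a double zero. So $g_2-\gamma'g_1$ is divisible by $\theta$
for some $\gamma'\ne0$. With a polynomial matrix $\cP$ we obtain
$$
\cT_U\cT_V=\mat\theta0{\gamma'}\theta\cP,\qquad
\cP\,\cT_W=\mat\theta0{-\gamma'}\theta\cT_U .
$$
The factorization rule, used twice, gives $U\ot V\ot W\simeq V'\ot W'\ot U$, where $V',W'$ have these lower
triangular averages and the rays $x,x'$. In the same way $U\ot W\ot V\simeq W''\ot V''\ot U$, where $W'',V''$
have the rays $x,x'$ and the averages
$$
\mat\theta{\pm\beta''w}0\theta,\qquad\beta''\ne0 .
$$
If $V\ot W\simeq W\ot V$, then $V'\ot W'\simeq W''\ot V''$ by Lemma~5.

In an $L$-operator $B=zb$ and $C=c$ with constant $b,c$, and (\ref{qdet}) gives
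$bc=-\delta\,Q(\om H/\delta)$. We compare the kernels of $C(0)=c\ot1+H\ot c$ in the two products.

In $V'\ot W'$ the operators $c$ are invertible, and the kernel is the eigenspace of $c^{-1}H\ot c$ for the
eigenvalue $-1$. Conjugation by $H\ot1$ multiplies this operator by $\om^{-1}$. So it has $N$ eigenspaces of
that same dimension, and the kernel has dimension at most $N$.

In $W''$ and $V''$ the operator $b$ is invertible and $H^N=1$. So each $N$-th root of unity is a simple
eigenvalue of $H$. Since $\delta^N=1/\zeta$, the formula for $bc$ shows that $c$ kills exactly two eigenlines,
those of $\delta x/\om$ and $\delta x'/\om$. Under $H$ and $c$, each space thus splits into two chains, of
lengths $n$ and $N-n$. A product of chains of lengths $k,l$ is graded, $C(0)$ lowers the degree by one, and the
largest graded piece has dimension $\min(k,l)$. So the kernel there has dimension at least $\min(k,l)$. In all,
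the kernel in $W''\ot V''$ has dimension at least $n+(N-n)+2>N$. This is a contradiction. \hfill$\square$

\medskip

Theorem 5 is proved. For the Corollary, note that (i) is vacuous for primitive modules, and that a pair of
primitive $L$-operators violating (ii) is exceptional exactly when $Q_1=Q_2$.

\section*{\S6. Discussion of results}

The operators $L_i(\lambda)$ of~[1] fit into our setting as follows. Put $z=e^{2i\lambda}$, $q=e^{2\pi i/3}$
and $\om=q^2$. Multiply $L_i(\lambda)$ by $e^{i\lambda}$ and conjugate it by
$\operatorname{diag}(e^{i\lambda/2},e^{-i\lambda/2})$. The result is linear in $z$, and $A(0)$ is a multiple of
$\kappa=\operatorname{diag}(1,q,q^2)$. Multiplying on the left by $A(0)^{-1}$, we get a primitive $L$-operator
whose $H$ is a multiple of $\kappa^{-2}=\kappa$. In both gauges $R$ must commute with $\kappa\ot\kappa$, so the
operators $R$ are the same. Up to a scalar and a diagonal conjugation, the average is the matrix of the
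fractional linear map $u^3\mapsto v^3$ whose graph is the vacuum curve. Commuting vacuum curves correspond to
commuting averages.

The Corollary is therefore the exact form of Theorem~3 of~[1]. That theorem is stated without restrictions but
proved in general position, and a restriction is needed. For any regular $V$, the averages of $V$ and
$V^\dagger$ commute, and their product vanishes at $x^N$ for each ray $x$ of $V$. The ray of $V^\dagger$ over
this point is $\om x$. So $V\ot V^\dagger\not\simeq V^\dagger\ot V$. In the notation of~[1], where the dagger is
normalized differently, a pair of this kind is $L_1(\lambda)$ and
$L_2(\lambda)=L_1^\dagger(\lambda+2\pi/3)$.

Tarasov's criterion [5, \S4] requires both factors and their products to be generic in the sense of Theorem~1.
The product of the averages then has no zeros, so (i) and (ii) are vacuous. He also points out that some
irreducible monodromy matrices are not products of $L$-operators; Theorem~3 includes these. Beck and Kac~[9]
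determined the central characters of the finite-dimensional representations of quantum loop algebras at odd
roots of unity. They remarked that they did not know the classification of the irreducible ones even for $sl_2$.
Theorem~3 solves the corresponding problem for the algebra of monodromy matrices.

The case of scalar average belongs to highest weight theory. There, factorization into strings is known from
Chari and Pressley~[10]; see [11] for the restricted Yangian in characteristic $p$. Non-crossing arcs and rays
on a circle also label the irreducible modular representations of $sl_n$ with a two-row nilpotent
$p$-character~[12]. Relations (\ref{rec}) and (\ref{clo}) are the counterparts for modules of the functional
relations of Baxter, Bazhanov and Perk~[8].

The triangle equation of [1, Theorem~7] extends, up to a constant, to all cases covered by Theorem~5(a).

\st{Theorem 6.} Let $V_1,V_2,V_3$ be irreducible modules with commuting averages, each pair of which satisfies
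(i) and (ii). Then $V_1\ot V_2\ot V_3$ is irreducible, and $R_{12}R_{13}R_{23}$ is a constant multiple of
$R_{23}R_{13}R_{12}$.

\pf Let $\zeta$ be a zero of $\cT^0_{V_1}\cT^0_{V_2}\cT^0_{V_3}$. Discard the factors whose matrix is invertible at
$\zeta$; they have no rays over it. The remaining values are commuting matrices of rank one with zero product.
Either all are multiples of one nilpotent matrix, or each is a multiple of one of two complementary projectors, and
both projectors occur. In both cases the pairs with zero product connect all the remaining factors. So all rays over
$\zeta$ coincide, and Theorem~4 applies. Both triple products of $R$-operators are equivalences between
$V_1\ot V_2\ot V_3$ and $V_3\ot V_2\ot V_1$, so they are proportional. \hfill$\square$

\medskip

Theorems 2--4 hold for all modules, and Theorem~5 is complete for irreducible $L$-operators. We have not decided
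when $R$ exists for an exceptional pair in which some primitive part has degree two or more. Lemma~11 reduces that
question to primitive modules.

\section*{References}

\begin{itemize}
\item[{[1]}] Korepanov I.G. The method of vacuum vectors in the theory of Yang--Baxter equation. In: Applied
Problems in Calculus, Chelyabinsk Polytechnical Institute, 1986, 39--48 (English translation: arXiv, October 2000).

\item[{[2]}] Korepanov I.G. Vacuum curves of the $\mathcal L$-operators related to the six-vertex model.
St.~Petersburg Math. J., V.~6, no.~2 (1995), 349--364.

\item[{[3]}] Bazhanov V.V., Stroganov Yu.G. Chiral Potts model as a descendant of the six-vertex model.
J. Stat. Phys., V.~59 (1990), 799--817.

\item[{[4]}] Tarasov V.O. Cyclic monodromy matrices for the $R$-matrix of the six-vertex model and the chiral Potts
model with fixed spin boundary conditions. Int. J. Mod. Phys., V.~A7, Suppl.~1B (1992), 963--975.

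\item[{[5]}] Tarasov V. Cyclic monodromy matrices for $sl(n)$ trigonometric $R$-matrices. Commun. Math. Phys.,
V.~158 (1993), 459--483; hep-th/9211105. We use the case $n=2$, $\om_{12}=1$, $\om_{21}=\om$.

\item[{[6]}] Kang S.-J., Kashiwara M., Kim M., Oh S.-j. Simplicity of heads and socles of tensor products.
Compos. Math., V.~151 (2015), 377--396; arXiv:1404.4125.

\item[{[7]}] Kulish P.P., Reshetikhin N.Yu., Sklyanin E.K. Yang--Baxter equation and representation theory.~I.
Lett. Math. Phys., V.~5 (1981), 393--403.

\item[{[8]}] Baxter R.J., Bazhanov V.V., Perk J.H.H. Functional relations for transfer matrices of the chiral Potts
model. Int. J. Mod. Phys., V.~B4 (1990), 803--870.

\item[{[9]}] Beck J., Kac V.G. Finite-dimensional representations of quantum affine algebras at roots of unity.
J. Amer. Math. Soc., V.~9 (1996), 391--423; hep-th/9410189.

\item[{[10]}] Chari V., Pressley A. Quantum affine algebras at roots of unity. Represent. Theory, V.~1 (1997),
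280--328; q-alg/9609031.

\item[{[11]}] Chang H., Hu J., Topley L. Modular representations of the Yangian $Y_2$. arXiv:2403.18727.

\item[{[12]}] Dobrovolska G., Nandakumar V., Yang D. Modular representations in type A with a two-row nilpotent
central character. arXiv:1710.08754.
\end{itemize}

\end{document}
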